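\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bW}{\mathbf W}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newenvironment{pf}{\noindent{\bf Proof}: }{\hfill$\diamond$\medskip}

\begin{document}

\title{A Short Proof of the Variation and Rough Path Properties\\
of Local Times of L\'evy Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Feng and Zhao on the local time $L_t^x$ of a L\'evy process with a Brownian component: $L_t^x$ has finite $p$-variation in $x$ for every $p>2$, and the pair $(L_t^x,g(x))$ has a canonical lift to a geometric rough path when $g$ is continuous and of finite $q$-variation, $2\le q<3$. The proof rests on one moment inequality, whose constant does not depend on the jumps. The conditions on the L\'evy measure in the original theorem can therefore be dropped. We also recover the extension of It\^o's formula in which the local time term is a Young or rough path integral.
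\end{abstract}

\section{Introduction}

The regularity of local time in the space variable decides which functions can be integrated against it, and so how far It\^o's formula reaches beyond $C^2$. Bouleau and Yor \cite{BY} defined $\int g(x)d_xL_t^x$ as a stochastic integral. This line was continued by F\"ollmer, Protter and Shiryayev \cite{FPS} and Eisenbaum \cite{E1}, and for L\'evy processes by Eisenbaum \cite{E2} and Eisenbaum and Walsh \cite{EW}. A pathwise theory was developed by Feng and Zhao \cite{FZ1,FZ2,FZ}, first with Young's integral \cite{Y} and then with Lyons' rough paths \cite{L,LQ}. Wang and Zhao \cite{WZ} adapted their construction to symmetric stable processes.

Let $X$ be a real L\'evy process with $Ee^{i\xi(X_t-X_0)}=e^{-t\psi(\xi)}$, where
\begin{equation}\label{psi}
\psi(\xi)=\frac12\sigma^2\xi^2-i\beta\xi+\int_{\R\setminus\{0\}}\big(1-e^{i\xi y}+i\xi y1_{\{|y|<1\}}\big)n(dy).
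\end{equation}
We assume throughout that $\sigma\ne0$. As in \cite{FZ}, the local time is defined by
\begin{equation}\label{occ}
\sigma^2\int_0^t\phi(X_s)ds=\int_{-\infty}^\infty\phi(x)L_t^xdx,\qquad \phi\ge0\ \text{Borel}.
\end{equation}
Feng and Zhao \cite{FZ} proved that $x\mapsto L_t^x$ has finite $p$-variation for all $p>2$ if
\begin{equation}\label{c1}
\int(|y|^{3/2}\wedge1)\,n(dy)<\infty.
\end{equation}
Their main theorem concerns $Z_x=(L_t^x,g(x))$, where $g$ is deterministic, continuous and of finite $q$-variation, $2\le q<3$. It says that the iterated integrals of certain bounded variation approximations of $Z$ converge to a geometric rough path, almost surely and in $L^1$, in the $\theta$-variation distance for each $\theta\in(q,3)$, provided that
\begin{equation}\label{c2}
\int(|y|^{1+\frac1q-(3-q)\varepsilon}\wedge1)\,n(dy)<\infty\quad\text{for some }\varepsilon>0.
\end{equation}
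Their proof splits $L_t^x$ into six terms by Tanaka's formula and divides the small jumps into cases according to where they start and land. It then estimates the correlations of increments over disjoint intervals and applies the dyadic variation inequalities of \cite{LQ}.

The purpose of this paper is to replace that analysis by the inequality
\begin{equation}\label{intro}
E\sup_{t\le T}\Big|\int_0^th'(X_s)ds\Big|^k\le C(k,\sigma,T)\,\|h\|_{L^2(\R)}^k,\qquad h\in C_c^\infty(\R).
\end{equation}
Its proof is an induction on $k$, and the only property of $\psi$ that it uses is $\operatorname{Re}\psi(\xi)\ge\sigma^2\xi^2/2$. By (\ref{occ}), the inequality says that $h\mapsto\int h\,dL_t$ is bounded on $L^2(\R)$, as a Wiener integral is. Since $g$ is deterministic, the increments of $L_t$, the mixed iterated integral of $Z$ and their approximations are all values of this one linear map. What remains is to compute the $L^2$ norms of a few explicit functions.

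In this way we prove both results for \emph{every} L\'evy measure (Theorems \ref{var} and \ref{main}). The convergence holds in all moments, at a geometric rate and locally uniformly in $t$. In particular the exponent $3/2$ in (\ref{c1}), which was conjectured in \cite{FZ} to be critical, is not a threshold for either property. Apart from the Markov property and elementary Fourier analysis, the two proofs use only Kolmogorov's continuity criterion. In the last section we allow $g$ to jump and deduce the It\^o formula of \cite{FZ}. We do not discuss the analogous statements for continuous semimartingales \cite{FZ1,FZ2}.

Several ingredients have a history. Defining $\int h\,dL_t$ by continuity from a bound of $L^2$ type is the approach of \cite{FPS,E1,E2}, where the bound comes from time reversal. For Brownian motion, Davie \cite{D} proved a time dependent relative of (\ref{intro}) with the supremum norm on the right; see also \cite{S}. Our induction combines Kac's moment formula (see \cite{FP}) with the product rule commonly used for Schr\"odinger operators with potentials in $H^{-1}$ (see \cite{HM}). The area between a Brownian motion and a deterministic path was constructed as a Wiener integral by Diehl, Oberhauser and Riedel \cite{DOR}. Treating dyadic interpolation as a projection, and interpolating between a uniform bound and a rate, are familiar from the Brownian rough path \cite[Chapter 13]{FV}. The approximations themselves are those of \cite{FZ}.

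\section{The $p$-variation of the local time}

Fix $T>0$. For a process $V=(V_t)_{t\le T}$ and $k\ge1$, put
\[
\nn{V}_k=\Big(E\sup_{t\le T}|V_t|^k\Big)^{1/k}.
\]
The continuous processes with $\nn{V}_k<\infty$ form a Banach space. We write $\|\cdot\|_r$ for the $L^r$ norm with respect to Lebesgue measure, and $E_x$ for the expectation when $X_0=x$. For $h\in C_c^\infty(\R)$ define
\[
I_t(h)=-\sigma^2\int_0^th'(X_s)ds.
\]
We begin with the moment estimate on which the rest of the paper depends.

\begin{lem}\label{key}
For every $k\ge1$ there is a constant $C$, depending only on $k$, $\sigma$ and $T$, such that
\begin{equation}\label{I}
\nn{I(h)}_k\le C\|h\|_2.
\end{equation}
\end{lem}

\begin{pf}
We may assume $\|h\|_2=1$. Put $A_t=\int_0^th'(X_s)ds$ and, for $k=0,1,\dots$,
\[
Uf(x)=E_x\int_0^\infty e^{-s}f(X_s)ds,\qquad
\varphi_k(x)=\frac1{k!}\,E_x\int_0^\infty e^{-s}A_s^k\,ds.
\]
These functions $\varphi_k$ are bounded, as $|A_s|\le s\|h'\|_\infty$. Insert $A_s^k=k\int_0^sh'(X_r)(A_s-A_r)^{k-1}dr$, exchange the integrals and apply the Markov property at time $r$. This gives Kac's recursion
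\begin{equation}\label{kac}
\varphi_0=1,\qquad \varphi_k=U(h'\varphi_{k-1}).
\end{equation}

For smooth $\varphi$ write $\|\varphi\|_*=\|\varphi\|_\infty+\|\varphi'\|_2$. Below, $c_1$, $c_2$ and $c$ depend only on $\sigma$. If $f\in C_c^\infty(\R)$ and $\hat f(\xi)=\int e^{-i\xi x}f(x)dx$, Fourier inversion shows that $Uf$ is the smooth function
\[
Uf(x)=\frac1{2\pi}\int\frac{e^{i\xi x}\hat f(\xi)}{1+\psi(\xi)}\,d\xi .
\]
By (\ref{psi}), $|1+\psi(\xi)|\ge1+\sigma^2\xi^2/2$. The Cauchy--Schwarz inequality for $Uf$ and Plancherel's identity for $(Uf)'$ therefore give
\[
\|Uf\|_*\le c_1\Big(\int\frac{|\hat f(\xi)|^2}{1+\xi^2}\,d\xi\Big)^{1/2}.
\]
Take $f=h'\varphi=(h\varphi)'-h\varphi'$. Then $|\hat f(\xi)|\le|\xi|\,|\widehat{h\varphi}(\xi)|+\|h\varphi'\|_1$, so
\[
\|U(h'\varphi)\|_*\le c_2\big(\|h\varphi\|_2+\|h\varphi'\|_1\big)\le c\,\|\varphi\|_* .
\]
Since $\|\varphi_0\|_*=1$, it follows from (\ref{kac}) that $\|\varphi_k\|_\infty\le\|\varphi_k\|_*\le c^k$ for all $k$.

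It remains to bring in the supremum over $t$. Let $k$ be even, $\lambda>0$ and $\tau=T\wedge\inf\{t:|A_t|\ge\lambda\}$. For every $s\ge0$,
\[
A_\tau^k\le2^k\big(A_{\tau+s}^k+(A_{\tau+s}-A_\tau)^k\big).
\]
Integrate against $e^{-s}ds$ and take expectations. For the first term use $\int_0^\infty e^{-s}A_{\tau+s}^kds\le e^T\int_0^\infty e^{-s}A_s^kds$, and for the second use the strong Markov property. We obtain
\[
\lambda^kP\Big(\sup_{t\le T}|A_t|\ge\lambda\Big)\le EA_\tau^k
\le2^kk!\big(e^TE\varphi_k(X_0)+E\varphi_k(X_\tau)\big)\le(2c)^kk!\,(e^T+1).
\]
This bounds all moments of order less than $k$, and $k$ is arbitrarily large.
\end{pf}

By density, $I$ extends to a linear map from $L^2(\R)$ to continuous processes, and (\ref{I}) holds for all $h\in L^2(\R)$. Applying it to indicator functions gives the main result of this section.

\begin{thm}\label{var}
Let $\sigma\ne0$ and let $n$ be any L\'evy measure. The local time has a jointly continuous version, with $\sup_xEL_T^x<\infty$ and
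\begin{equation}\label{incr}
L^b-L^a=I(1_{(a,b]})\quad\text{a.s., for each } a\le b.
\end{equation}
Almost surely, for all $t\ge0$ and all $p>2$,
\[
\sup_D\sum_l|L_t^{x_l}-L_t^{x_{l-1}}|^p<\infty,
\]
where $D$ ranges over the finite sequences $x_0<x_1<\dots<x_r$ in $\R$.
\end{thm}

\begin{pf}
Let $\rho$ be a smooth probability density supported in $[0,1]$. Put $\rho_\varepsilon(x)=\varepsilon^{-1}\rho(x/\varepsilon)$ and $L_t^{x,\varepsilon}=\sigma^2\int_0^t\rho_\varepsilon(X_s-x)ds$. For $a\le b$ we have $L^{b,\varepsilon'}-L^{a,\varepsilon}=I(h)$, where
\[
h(z)=\int_{-\infty}^z\big(\rho_\varepsilon(y-a)-\rho_{\varepsilon'}(y-b)\big)dy,\qquad
|h-1_{(a,b]}|\le1_{[a,a+\varepsilon]}+1_{[b,b+\varepsilon']}.
\]
Hence, by (\ref{I}),
\[
\nn{L^{b,\varepsilon'}-L^{a,\varepsilon}-I(1_{(a,b]})}_k\le C(\sqrt\varepsilon+\sqrt{\varepsilon'}).
\]
The case $a=b$ shows that $L^{x,\varepsilon}$ has a limit $L^x$ as $\varepsilon\to0$, with $\nn{L^x-L^{x,\varepsilon}}_k\le C\sqrt\varepsilon$. Taking $\varepsilon=1$ bounds $EL_T^x$. The case $a<b$ gives (\ref{incr}), so $\nn{L^b-L^a}_k\le C(b-a)^{1/2}$ for every $k$.

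Kolmogorov's criterion \cite[Theorem I.2.1]{RY} states that a Banach space valued process $(V^x)$ with $E\|V^b-V^a\|^k\le C|b-a|^{k/2}$, $k>2$, has a version which is locally H\"older continuous of every order below $\frac12-\frac1k$. So we may take $x\mapsto L^x\in C[0,T]$ to be locally H\"older continuous of every order below $\frac12$.

For continuous $\phi$ with compact support, let $\varepsilon\to0$ in
\[
\int\phi(x)L_t^{x,\varepsilon}dx=\sigma^2\int_0^t(\phi*\rho_\varepsilon)(X_s)ds.
\]
Both sides converge in $\nn{\cdot}_1$. Using a countable measure determining family of such $\phi$, we see that almost surely (\ref{occ}) holds for all $t\le T$ and all $\phi$. Thus $L$ is the local time. Continuous densities are unique, so the versions obtained for $T=1,2,\dots$ agree. By (\ref{occ}), $L_t^x=0$ when $|x|>\sup_{s\le t}|X_s|$. Finally, a compactly supported function which is H\"older continuous of order $1/p$ has finite $p$-variation.
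\end{pf}

\begin{rmk}
Increments of local times can also be estimated by potential theory, as in Getoor and Kesten \cite{GK} and Barlow \cite{B}. The advantage of (\ref{I}) is that it controls all linear combinations of increments at once. For this reason the next section needs no estimate of correlations.
\end{rmk}

\section{The local time rough path}

Let $2\le q<\theta<3$, and let $g$ be continuous and of finite $q$-variation on an interval $[x',x'']$. We first recall the approximations of \cite{FZ}. Let $w$ be a control of $g$. This is a continuous superadditive function on $\Delta=\{(a,b):x'\le a\le b\le x''\}$ with $w(a,a)=0$ and $|g(b)-g(a)|^q\le w(a,b)$. Put
\begin{equation}\label{eta}
w_1(x)=w(x',x)+x-x',\qquad \eta(x)=w_1(x)/w_1(x'').
\end{equation}
The path $Z(m)$ agrees with $Z_x=(L_t^x,g(x))$ at the points where $2^m\eta(x)$ is an integer, and is an affine function of $\eta(x)$ between consecutive such points. Its iterated integrals are
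\[
\bZ(m)^1_{a,b}=Z(m)_b-Z(m)_a,\qquad
\bZ(m)^2_{a,b}=\int_{a<x_1<x_2<b}dZ(m)_{x_1}\otimes dZ(m)_{x_2}.
\]
A geometric rough path of roughness $\theta$ is, by definition \cite{LQ}, a limit of such lifts of continuous bounded variation paths in the distance
\[
d_\theta(\bZ,\tilde\bZ)=\sum_{i=1}^2\sup_D\Big(\sum_l|\bZ^i_{x_{l-1},x_l}-\tilde\bZ^i_{x_{l-1},x_l}|^{\theta/i}\Big)^{i/\theta},
\]
where $D$ ranges over the partitions of $[x',x'']$.

We shall work in the variable $u=\eta(x)\in[0,1]$. By superadditivity,
\begin{equation}\label{super}
(b-a)+|g(b)-g(a)|^q\le w_1(x'')\big(\eta(b)-\eta(a)\big),\qquad(a,b)\in\Delta.
\end{equation}
So $\kappa=\eta^{-1}$ and $G=g\circ\kappa$ satisfy the following.

\medskip
\noindent{\it Condition (P): $\kappa:[0,1]\to[x',x'']$ is nondecreasing and Lipschitz, $G:[0,1]\to\R$ is H\"older continuous of order $1/q$, and $\kappa(\eta(x))=x$, $G(\eta(x))=g(x)$ for all $x\in[x',x'']$.}
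\medskip

Up to the end of Proposition \ref{sup} we use only that $(\kappa,G,\eta)$ is a deterministic triple satisfying (P). Constants $C$ may depend on this triple and on $k,q,\theta,\sigma,T$, but not on $m,u,v$. We omit $t$ from the notation.

Put $Y_u=L^{\kappa(u)}$. For a bounded Borel function $\phi$ on $[0,1]$ put $J(\phi)=I(\phi\circ\eta)$, where $\phi\circ\eta$ is taken to be zero outside $[x',x'']$. The set $\{x:u<\eta(x)\le v\}$ lies between $(\kappa(u),\kappa(v))$ and $[\kappa(u),\kappa(v)]$. So $\eta$ maps Lebesgue measure to $d\kappa$, which has a bounded density. Now (\ref{incr}) and (\ref{I}) give
\begin{equation}\label{J}
J(1_{(u,v]})=Y_v-Y_u,\qquad \nn{J(\phi)}_k\le C\|\phi\|_2.
\end{equation}
Divide $[0,1]$ into $2^m$ equal cells. Let $W^m=(Y^m,G^m)$ be the linear interpolation of $W=(Y,G)$ between the end points of the cells, and let $\bW(m)^1$, $\bW(m)^2$ be its iterated integrals. Set
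\[
R^{i,m}=\bW(m+1)^i-\bW(m)^i,\qquad \delta=\frac1q-\frac1\theta>0.
\]
We first estimate $R^{i,m}$ on one fixed interval.

\begin{lem}\label{point}
For $i=1,2$, $k\ge1$ and $0\le u<v\le1$,
\[
\nn{R^{i,m}_{u,v}}_k\le C2^{-m\delta}(v-u)^{i/\theta}.
\]
\end{lem}

\begin{pf}
Write $Y^m_{u,v}=Y^m_v-Y^m_u$, and similarly for other paths. Let $A^m_{u,v}=\int_u^vG^m_{u,r}\,dY^m_r$. Integration by parts gives
\begin{equation}\label{matrix}
\bW(m)^1_{u,v}=(Y^m_{u,v},G^m_{u,v}),\qquad
\bW(m)^2_{u,v}=\begin{pmatrix}\frac12(Y^m_{u,v})^2&Y^m_{u,v}G^m_{u,v}-A^m_{u,v}\\[2pt] A^m_{u,v}&\frac12(G^m_{u,v})^2\end{pmatrix}.
\end{equation}
Let $P_m$ replace a function by its average on each cell. This is an orthogonal projection of $L^2[0,1]$. Since $Y^m$ has constant slope on each cell, (\ref{J}) gives $\int_0^1\phi\,dY^m=J(P_m\phi)$ for every $\phi$. In particular,
\[
Y^m_{u,v}=J(P_m\chi),\qquad A^m_{u,v}=J(P_m\phi_m),\qquad\text{where }\chi=1_{(u,v]},\quad\phi_m=(G^m-G^m_u)\chi.
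\]
We have $\|G^m-G\|_\infty\le C2^{-m/q}$ and $|G^m_{u,v}|\le C(v-u)^{1/q}$. The latter is clear within one cell, and follows in general by splitting $[u,v]$ at the first and last cell end points that it contains. Hence $\|P_m\chi\|_2\le(v-u)^{1/2}$ and $\|P_m\phi_m\|_2\le C(v-u)^{1/q+1/2}$. As $q\ge2$, (\ref{J}) yields
\begin{equation}\label{size}
\nn{Y^m_{u,v}}_k+|G^m_{u,v}|\le C(v-u)^{1/q},\qquad\nn{A^m_{u,v}}_k\le C(v-u)^{2/q}.
\end{equation}

Next let $\phi=(G-G_u)\chi$. The functions $P_m\chi-\chi$ and $P_m\phi_m-\phi$ are bounded by $C$ on the cells that have $u$ or $v$ in their interior, of which there are at most two. On the other cells they are bounded a.e.\ by $C2^{-m/q}$. Their $L^2$ norms are thus at most $C(2^{-m/2}+2^{-m/q})$, and (\ref{J}) yields
\begin{equation}\label{rate}
\nn{Y^m_{u,v}-Y_{u,v}}_k+|G^m_{u,v}-G_{u,v}|+\nn{A^m_{u,v}-J\big((G-G_u)1_{(u,v]}\big)}_k\le C2^{-m/q}.
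\end{equation}
Insert (\ref{size}) and (\ref{rate}), for $m$ and $m+1$, into (\ref{matrix}), using the Cauchy--Schwarz inequality for the products. We get
\[
\nn{R^{i,m}_{u,v}}_k\le C\min\{2^{-m/q},(v-u)^{i/q}\}\le C\big(2^{-m/q}\big)^{1-q/\theta}\big((v-u)^{i/q}\big)^{q/\theta},
\]
which is the assertion.
\end{pf}

Since all moments are available and the paths are piecewise linear, a single grid is enough to make this estimate uniform in $(u,v)$.

\begin{prop}\label{sup}
For $i=1,2$ and $k\ge1$, the process $H^{i,m}=\sup_{u<v}|R^{i,m}_{u,v}|/(v-u)^{i/\theta}$ satisfies
\[
\nn{H^{i,m}}_k\le C2^{-m\delta/2}.
\]
Consequently there is a geometric rough path $\bW$ such that $\nn{d_\theta(\bW(m),\bW)}_k\le C2^{-m\delta/2}$ and $\sup_{t\le T}d_\theta(\bW(m),\bW)\to0$ almost surely.
\end{prop}

\begin{pf}
Write $R=R^{i,m}$ and $\gamma=i/\theta<1$. Let $S$ be the largest speed of $W^{m+1}$, which also bounds the speed of $W^m$. It is at most $2^{m+1}$ times the sum of the sizes of the $2^{m+1}$ cell increments, so $\nn{S}_k\le C4^m$ for every $k$ by (\ref{size}). Suppose that $[u',v']\subset[u,v]$ and that the two lengths differ by $\ell$. The domains of the corresponding iterated integrals differ by a set of measure at most $\ell$, so
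\[
|R_{u,v}-R_{u',v'}|\le2S^i\ell.
\]
Let $\Gamma=\{0,\frac1N,\frac2N,\dots,1\}$. Take for $u'$ and $v'$ the first and last points of $\Gamma$ in $[u,v]$, or $u'=v'=u$ if there are none. Then $\ell\le\min\{2/N,v-u\}\le2N^{\gamma-1}(v-u)^\gamma$, and therefore
\[
H^{i,m}\le\max_{u,v\in\Gamma,\ u<v}\frac{|R_{u,v}|}{(v-u)^\gamma}+4S^iN^{\gamma-1}.
\]
The maximum has at most $N^2$ terms. Bounding its $k$th power by the sum of their $k$th powers, we get from Lemma \ref{point}
\[
\nn{H^{i,m}}_k\le CN^{2/k}2^{-m\delta}+C16^mN^{\gamma-1}.
\]
Fix an integer $r\ge5/(1-\gamma)$ and take $N=2^{rm}$. The first assertion follows for $k\ge4r/\delta$, and hence for all $k$.

In particular $\sum_m\sup_{t\le T}H^{i,m}<\infty$ almost surely, so $\bW(m)^i_{u,v}$ converges, uniformly in $(t,u,v)$, to a limit $\bW^i_{u,v}$. The lengths of the intervals of any partition of $[0,1]$ add up to one. Hence
\[
d_\theta(\bW(m),\bW)\le\sum_{j\ge m}(H^{1,j}+H^{2,j}),
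\]
which gives the remaining assertions.
\end{pf}

We can now prove the main theorem.

\begin{thm}\label{main}
Let $\sigma\ne0$, let $n$ be any L\'evy measure, and let $g$ be continuous and of finite $q$-variation on $[x',x'']$, $2\le q<3$. There is a unique $\bZ=(1,\bZ^1,\bZ^2)$ on $\Delta$ such that, for all $\theta\in(q,3)$ and $T>0$,
\[
\sup_{t\le T}d_\theta(\bZ(m),\bZ)\to0\qquad(m\to\infty)
\]
almost surely and in $L^k(\Omega)$ for every $k\ge1$. It is a geometric rough path of roughness $\theta$, it is continuous in $t$ for the distance $d_\theta$, and $\bZ^1_{a,b}=Z_b-Z_a$. Moreover, for each $(a,b)\in\Delta$, almost surely
\begin{equation}\label{area}
(\bZ^2_{a,b})_{2,1}=I\big((g-g(a))1_{(a,b]}\big).
\end{equation}
\end{thm}

\begin{pf}
The map $\eta$ in (\ref{eta}) is an increasing homeomorphism and $Z(m)=W^m\circ\eta$. Iterated integrals and $d_\theta$ are invariant under such a change of variable. So Proposition \ref{sup} gives the convergence to $\bZ_{a,b}=\bW_{\eta(a),\eta(b)}$. Being a pointwise limit, $\bZ$ is unique and does not depend on $\theta$ or $T$. Each $\bZ(m)$ depends continuously on finitely many values $L_t^x$, so the uniform limit $\bZ$ is continuous in $t$. The formula for $\bZ^1$ holds because $Z$ is continuous, and (\ref{area}) follows from (\ref{rate}).
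\end{pf}

By (\ref{matrix}), (\ref{area}) and continuity in $(a,b)$, the rough path does not depend on the control $w$. We now turn to the two rough path integrals of \cite{FZ}.

\begin{cor}\label{ints}
Under the assumptions of Theorem \ref{main}, the following limits over partitions $D$ of $[a,b]$ exist:
\begin{align*}
\int_a^bL_t^xdL_t^x&:=\lim_{|D|\to0}\sum_l\Big((\bZ^2_{x_{l-1},x_l})_{1,1}+L_t^{x_{l-1}}(L_t^{x_l}-L_t^{x_{l-1}})\Big),\\
\int_a^bg(x)dL_t^x&:=\lim_{|D|\to0}\sum_l\Big((\bZ^2_{x_{l-1},x_l})_{2,1}+g(x_{l-1})(L_t^{x_l}-L_t^{x_{l-1}})\Big).
\end{align*}
Almost surely, for all $t$, they equal $\frac12\big((L_t^b)^2-(L_t^a)^2\big)$ and $I_t(g1_{(a,b]})$ respectively.
\end{cor}

\begin{pf}
Chen's identity $\bZ^2_{a,c}=\bZ^2_{a,b}+\bZ^2_{b,c}+\bZ^1_{a,b}\otimes\bZ^1_{b,c}$ passes from $\bZ(m)$ to $\bZ$. It shows that neither sum changes when a point is added to $D$. Evaluate the sums at $D=\{a,b\}$, using (\ref{matrix}), (\ref{area}) and (\ref{incr}).
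\end{pf}

\section{Continuity of the integrals and an extension of It\^o's formula}

In this section $g$ has finite $q$-variation, $1\le q<3$, and may be discontinuous. We first define the pathwise integral $\int_{x'}^{x''}g(x)dL_t^x$.

Let $q<2$. Young's theorem \cite{Y} states that the Riemann--Stieltjes sums of a function of finite $q$-variation against a continuous function of finite $p$-variation converge if $\frac1p+\frac1q>1$. By Theorem \ref{var}, this defines the integral.

Let $2\le q<3$. Following Williams \cite{W} and \cite{FZ}, we replace the jumps of $g$ by line segments. Take $w(a,b)=\sup_D\sum_l|g(x_l)-g(x_{l-1})|^q$, the supremum being over partitions of $[a,b]$, and define $\eta$ by (\ref{eta}). Then $\eta$ is strictly increasing and (\ref{super}) still holds. Define $\kappa$ and $G$ on the range of $\eta$ by the two identities in (P). Extend them by continuity to the closure of the range, and linearly across the gaps. The Lipschitz and H\"older bounds given by (\ref{super}) survive up to a constant, as they did for $G^m$, so (P) holds. On each gap $\kappa$ is constant, because it is monotone and already takes every value in $[x',x'']$ on the range of $\eta$. Thus $W=(Y,G)$ is the path $Z$ with its jumps filled in. Proposition \ref{sup} provides its lift $\bW$. The rough path integral $\int_{x'}^{x''}g(x)dL_t^x$ is $\int_0^1G\,dY$, defined from $\bW$ as in Corollary \ref{ints}.

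\begin{prop}\label{cont}
For $1\le q<3$, almost surely for all $t\le T$,
\[
\int_{x'}^{x''}g(x)dL_t^x=I_t(g1_{(x',x'']}).
\]
In particular the integral is continuous in $t$. If functions $g_j$ of finite $q$-variation converge to $g$ in $L^2[x',x'']$, then their integrals converge to that of $g$ in every norm $\nn{\cdot}_k$.
\end{prop}

\begin{pf}
Let $q<2$. By (\ref{incr}), the left point Riemann sum over $D$ is $I(g^D)$, where $g^D=\sum_lg(x_{l-1})1_{(x_{l-1},x_l]}$. Since $g$ is bounded and has at most countably many discontinuities, $g^D\to g1_{(x',x'']}$ in $L^2$ as $|D|\to0$. So (\ref{I}) identifies the limit of the sums.

Let $q\ge2$. For any triple satisfying (P), Chen's identity and (\ref{rate}) give
\[
\int_0^1G\,dY=(\bW^2_{0,1})_{2,1}+G_0(Y_1-Y_0)=J(G1_{(0,1]})=I(g1_{(x',x'']}).
\]
In particular, the value does not depend on which such parametrisation of the filled-in path is used. The remaining assertions follow from (\ref{I}).
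\end{pf}

On the event $\Omega_N=\{\sup_{s\le T}|X_s|<N\}$ we have $L_t^x=0$ for $|x|\ge N$ and $t\le T$. Hence $I(h)=0$ on $\Omega_N$ whenever $h$ vanishes on $(-N,N)$: this holds for step functions by (\ref{incr}), and then in general by density. The events $\Omega_N$ increase to the whole space, so we can define $\int_{-\infty}^\infty g(x)dL_t^x$ to be $\int_{-N}^Ng(x)dL_t^x$ on $\Omega_N$. When $q=1$, summation by parts shows that it is the Lebesgue--Stieltjes integral $-\int L_t^x\,dg(x)$.

Now let $f$ be absolutely continuous, with a left derivative $g=\nabla^-f$ which is left continuous and of finite $q$-variation on compact intervals. Put
\[
F(x,y)=f(x+y)-f(x)-g(x)y=\int_0^y\big(g(x+z)-g(x)\big)dz.
\]
To make the sum over the jumps in It\^o's formula converge absolutely, we assume that
\begin{equation}\label{B}
\int_{-N}^N\int_{|y|<1}|F(x,y)|\,n(dy)\,dx<\infty\quad\text{for every }N.
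\end{equation}
This is weaker than Condition (A) of \cite{FZ}, which asks that the inner integral be locally bounded in $x$.

\begin{thm}\label{ito}
Let $\sigma\ne0$ and $1\le q<3$. Let $f$ be as above and assume (\ref{B}). Then almost surely, for all $t\ge0$,
\begin{align*}
f(X_t)=f(X_0)&+\int_0^t\nabla^-f(X_{s-})dX_s-\frac12\int_{-\infty}^\infty\nabla^-f(x)d_xL_t^x\\
&+\sum_{0<s\le t}\big[f(X_s)-f(X_{s-})-\nabla^-f(X_{s-})\Delta X_s\big].
\end{align*}
The sum converges absolutely. The integral against $L_t$ is taken in the sense of Lebesgue--Stieltjes if $q=1$, of Young if $1<q<2$, and of rough paths if $2\le q<3$.
\end{thm}

\begin{pf}
Put $f_\varepsilon=f*\rho_\varepsilon$, $g_\varepsilon=g*\rho_\varepsilon=f_\varepsilon'$ and $F_\varepsilon(\cdot,y)=F(\cdot,y)*\rho_\varepsilon$. Since $\rho$ is supported in $[0,1]$ and $g$ is left continuous, $g_\varepsilon\to g$ and $F_\varepsilon\to F$ at every point, boundedly on compact sets. Also $f_\varepsilon\to f$ locally uniformly. It\^o's formula for smooth functions, (\ref{occ}) and integration by parts give, on $\Omega_N$ and for $t\le T$,
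\[
f_\varepsilon(X_t)=f_\varepsilon(X_0)+\int_0^tg_\varepsilon(X_{s-})dX_s-\frac12\int_{-N}^Ng_\varepsilon(x)dL_t^x+\sum_{0<s\le t}F_\varepsilon(X_{s-},\Delta X_s).
\]
We check that each term converges in probability on $\Omega_N$, uniformly in $t\le T$. For the local time term this is Proposition \ref{cont}. In the stochastic integral we may multiply the integrand by $1_{\{|X_{s-}|\le N\}}$. We then use dominated convergence \cite[Theorem IV.32]{P}: if uniformly bounded predictable integrands converge pointwise, their integrals converge in probability, uniformly on compact time intervals. The jumps of size at least one are finite in number, so their contribution converges.

For the other jumps, let $e_\varepsilon(y)=\int_{-N}^N|F_\varepsilon-F|(x,y)dx$. The compensation formula and (\ref{occ}) give
\[
E\sum_{s\le T}|F_\varepsilon-F|(X_{s-},\Delta X_s)1_{\{|X_{s-}|\le N,\ |\Delta X_s|<1\}}
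\le\sigma^{-2}\sup_xEL_T^x\int_{|y|<1}e_\varepsilon(y)\,n(dy).
\]
For each $y$ we have $e_\varepsilon(y)\to0$, and $e_\varepsilon(y)\le2\int_{-N-1}^N|F(x,y)|dx$ for $\varepsilon\le1$. So the right side tends to zero by (\ref{B}) and dominated convergence. The same estimate with $|F|$ in place of $|F_\varepsilon-F|$ proves the absolute convergence. Since $N$ and $T$ are arbitrary, the theorem follows.
\end{pf}

\begin{rmk}
Condition (\ref{B}) holds automatically if $\int(|y|^{1+1/q}\wedge1)n(dy)<\infty$. Indeed, for $0<|z|\le1$, summing along the progressions $x+z\mathbb Z$ gives $\int_{-N}^N|g(x+z)-g(x)|^qdx\le C|z|$. By H\"older's inequality, $\int_{-N}^N|F(x,y)|dx\le C|y|^{1+1/q}$ for $|y|<1$. The It\^o formula of \cite{FZ} assumes Condition (A) together with a condition on $n$, namely (\ref{c1}) if $q<2$ and (\ref{c2}) if $q\ge2$. We see that either assumption is sufficient by itself.

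For $q=1$ no assumption on $n$ is left. Taking $f(x)=(x-a)^+$ then shows that the version in Theorem \ref{var} agrees, at every level $a$, with the local time of the Tanaka--Meyer formula.
\end{rmk}

\end{document}
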